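\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\HSC}{HSC}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal C}

\begin{document}

\title[Mixed curvature and canonical bundle]{Non-positive mixed curvature and the structure of compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Holomorphic sectional curvature, $k$-Ricci curvature, Hermitian metric, canonical bundle, torus bundle}
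\subjclass{Primary: 32Q15; Secondary: 32Q05, 53C55.}

\begin{abstract}
We prove that a compact K\"ahler $n$-fold carries a Hermitian metric with $\HSC+c\Ric\le0$ for some $c>-2/(n+1)$ if and only if it has a finite \'etale cover which is a principal torus bundle over a manifold with ample canonical bundle. At $c=-2/(n+1)$ one finds exactly the compact complex space forms. This gives the structure theorem for non-positive $k$-Ricci curvature, for every $k<n$, and a form of the Wu--Yau theorem which has a converse.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,g)$ be a Hermitian manifold of dimension $n$. We identify metrics with their $(1,1)$-forms. For a real form $\eta=i\eta_{j\bar k}\,dz^j\wedge d\bar z^k$ and $\xi\in T_X$, we write $\eta(\xi)=\eta_{j\bar k}\xi^j\bar\xi^k$. The Chern curvature and the Chern--Ricci form of $g$ are
$$
R_{i\bar jk\bar l}=-\partial_i\partial_{\bar j}g_{k\bar l}+g^{p\bar q}\,\partial_ig_{k\bar q}\,\partial_{\bar j}g_{p\bar l},
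\qquad \Ric(g)=-i\partial\bar\partial\log\det g .
$$
If $R_g(\xi)=R_{i\bar jk\bar l}\xi^i\bar\xi^j\xi^k\bar\xi^l$, the holomorphic sectional curvature is $\HSC_g(\xi)=R_g(\xi)/g(\xi)^2$. The Fubini--Study metric then has $\HSC=2$ and $\Ric=(n+1)g$.

Neither of these two curvatures controls the sign of the other at a point. On a compact K\"ahler manifold, however, a K\"ahler metric with $\HSC<0$ forces $K_X$ to be ample. This was conjectured by Yau and proved by Wu--Yau \cite{WY16} and Tosatti--Yang \cite{TY17}. Diverio and Trapani \cite{DT19} showed that it is enough to have $\HSC\le0$, with strict inequality at one point. They also asked whether $\HSC\le0$ alone yields a K\"ahler metric with $\Ric\le0$. Very recently Y.~Zhang \cite{ZhY26} and Qing--Wang--Wang--Zhou \cite{QWWZ26} answered this positively. Completing the work of Heier--Lu--Wong--Zheng \cite{HLWZ18}, they proved that a finite \'etale cover of $X$ is then a torus bundle over a manifold with ample canonical bundle.

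These theorems have no converse, since a manifold with ample canonical bundle may contain rational curves. Such curves are allowed by Ni's $k$-Ricci curvature \cite{Ni21}, which interpolates between $\HSC$ (for $k=1$) and $\Ric$ (for $k=n$). It is defined, for a $k$-plane $\Sigma\subset T_{X,x}$ with unitary basis $(e_a)$ and for $\xi\in\Sigma$, by
$$
\Ric_k(\Sigma,\xi)=\sum_{a=1}^kR(\xi,\bar\xi,e_a,\bar e_a).
$$
Its average over the $k$-planes containing a given unit vector $\xi$ is
\begin{equation}\label{eq:average}
\frac{n-k}{n-1}\HSC_g(\xi)+\frac{k-1}{n-1}\Ric(g)(\xi).
\end{equation}
This leads to the following notion, due to Chu--Lee--Tam \cite{CLT22}.

\begin{definition}
For $c\in\RR$, the \emph{mixed curvature} of $g$ is the function
$$
\M_c(\xi)=\HSC_g(\xi)+c\,\frac{\Ric(g)(\xi)}{g(\xi)},\qquad \xi\in T_X\setminus\{0\}.
$$
It is \emph{quasi-negative} if it is non-positive everywhere and negative in all directions at some point.
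\end{definition}

Our main result determines exactly which compact K\"ahler manifolds have non-positive mixed curvature. The metric which satisfies the curvature condition is not required to be K\"ahler.

\begin{theorem}\label{thm:main}
Let $X$ be a connected compact K\"ahler manifold of dimension $n$. The following are equivalent.
\begin{itemize}
\item[(i)] $X$ has a Hermitian metric with $\M_c\le0$ for some $c>-2/(n+1)$.
\item[(ii)] $X$ has a K\"ahler metric with $\M_c\le0$ for all large $c$.
\item[(iii)] A finite \'etale cover of $X$ is a holomorphic principal bundle, whose group is a compact complex torus, over a projective manifold with ample canonical bundle.
\end{itemize}
In this case $K_X$ is semi-ample and $X$ has a K\"ahler metric with $\Ric\le0$. Moreover, for any metric as in \textup{(i)}, $\M_c$ vanishes on a holomorphic subbundle of $T_X$ of rank $n-\kappa(X)$. In particular, if $\M_c$ is quasi-negative, then $K_X$ is ample.
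\end{theorem}

In (iii) the torus or the base may be a point. The range of $c$ is optimal, because the Fubini--Study metric has $\M_c\le0$ for every $c\le-2/(n+1)$. For negative $c$, up to and including the threshold, more is true.

\begin{theorem}\label{thm:negative}
Let $X$ be a connected compact K\"ahler manifold of dimension $n$.
\begin{itemize}
\item[(a)] If $X$ has a Hermitian metric with $\M_c\le0$ and $-2/(n+1)<c<0$, then either $K_X$ is ample or $X$ is a finite \'etale quotient of a torus.
\item[(b)] $X$ has a Hermitian metric with $\HSC\le\frac2{n+1}\Ric$ on unit vectors if and only if it is $\PP^n$, a finite \'etale quotient of a torus, or a ball quotient.
\end{itemize}
\end{theorem}

By (\ref{eq:average}), $\Ric_k\le0$ implies $\M_c\le0$ for $c=(k-1)/(n-k)$, and likewise for quasi-negativity. We therefore obtain the following.

\begin{corollary}
Suppose that a connected compact K\"ahler $n$-fold has a Hermitian metric with $\Ric_k\le0$ for some $k<n$. Then it satisfies \textup{(iii)}, and it has a K\"ahler metric with $\Ric\le0$. If $\Ric_k$ is quasi-negative, then $K_X$ is ample.
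\end{corollary}

For $k=n$ property (iii) fails, as K3 surfaces show.

Several parts of Theorem \ref{thm:main} were known in special cases. For K\"ahler metrics and $c=0$, the implication (i)$\Rightarrow$(iii) is the theorem of \cite{ZhY26,QWWZ26}, where an isometric splitting is also proved. For K\"ahler metrics and $c>0$, nefness of $K_X$, and ampleness in the negative and quasi-negative cases, are due to Chu--Lee--Tam \cite{CLT22} and S.~Zhang \cite{ZhS25}. For Hermitian metrics and $c=0$, Tang \cite{Tan26} proved nefness and Wan \cite{Wan26} proved ampleness in the quasi-negative case.

The proofs in \cite{ZhY26,QWWZ26} construct a parallel flat factor of the given metric. In our setting the metric need not split (Remark \ref{rem:warp}), so we argue differently. We start from the fibration provided by the recent numerical abundance theorem \cite{OAI26a}, and we show that curvature prevents it from varying or degenerating. Semi-ampleness is used for a similar purpose in H\"oring's work on nef cotangent bundles \cite{Hor13}. We also use conformal changes of the metric, as in \cite{CLT22}, and the integrated Chern--Lu identity of Qin--Tian \cite{QT26}, which is also the basis of \cite{Wan26}.

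Our results have two limitations. First, they depend on the preprint \cite{OAI26a}, and so they do not give an independent proof of abundance for these manifolds. Second, we do not settle the case of non-K\"ahler manifolds. There semi-ampleness is false (Remark \ref{rem:inoue}), and we have been unable to answer the following.

\begin{question}
Let $X$ be any compact complex manifold with a Hermitian metric such that $\M_c\le0$ for some $c\ge0$. Is $K_X$ nef? Does it have a smooth semi-positive metric?
\end{question}

\section{Reduction to the key inequality}

Let $(X,\omega)$ be a connected compact K\"ahler manifold of dimension $n$, and let $g$ be a Hermitian metric with $\M_c\le0$, where $c\ge-2/(n+1)$.

We shall use two standard formulas. Let $\sigma$ be a Hermitian metric, $t\mapsto\gamma(t)$ a holomorphic curve, and $\nabla^\sigma$ the Chern connection of $\sigma$. Then
\begin{equation}\label{eq:curve}
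\partial_t\partial_{\bar t}\,\sigma(\gamma')=\sigma(\nabla^\sigma_t\gamma')-R_\sigma(\gamma'),
\qquad
\partial_t\partial_{\bar t}\log\sigma(\gamma')\ge-\frac{R_\sigma(\gamma')}{\sigma(\gamma')},
\end{equation}
the second at points where $\gamma'\ne0$.

The first step is to replace $-\Ric(g)$ by an arbitrary form in its class.

\begin{lemma}\label{lem:conformal}
For every smooth closed real $(1,1)$-form $\eta\in2\pi c_1(K_X)$, there is a metric $\sigma$ conformal to $g$ such that
\begin{equation}\label{eq:sigma}
\frac{R_\sigma(\xi)}{\sigma(\xi)}-c\,\eta(\xi)=\M_c(\xi)\,g(\xi)\le0\qquad\text{for all }\xi\ne0 .
\end{equation}
\end{lemma}

\begin{proof}
Write $\eta=-\Ric(g)+i\partial\bar\partial\varphi$ and put $\sigma=e^{-c\varphi}g$. Then
$R_\sigma(\xi)/\sigma(\xi)=R_g(\xi)/g(\xi)+c\,(i\partial\bar\partial\varphi)(\xi)$.
\end{proof}

Together with (\ref{eq:curve}), this gives
\begin{equation}\label{eq:subharmonic}
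\partial_t\partial_{\bar t}\log\sigma(\gamma')\ge-c\,\eta(\gamma').
\end{equation}
Let $\gamma\colon\PP^1\to X$ be non-constant, and let $r$ be the number of zeros of $d\gamma$. Integrating (\ref{eq:subharmonic}) we get $-2-r\ge-c\deg\gamma^*K_X$. Hence
\begin{equation}\label{eq:rational}
c\,K_X\cdot C\ge2\qquad\text{for every rational curve }C\subset X.
\end{equation}
For $c<0$ we combine this with the K\"ahler version of a theorem of Cho--Miyaoka--Shepherd-Barron.

\begin{lemma}\label{lem:Pn}
If $X$ contains a rational curve and $-K_X\cdot C\ge n+1$ for every rational curve $C$, then $X\simeq\PP^n$.
\end{lemma}

\begin{proof}
For projective uniruled manifolds this is \cite[Corollary 0.4]{CMSB02}. We reduce to that case by the usual bend-and-break argument.

Choose a non-constant map $\gamma_0\colon\PP^1\to X$ of least area, and set $x=\gamma_0(0)$. The space of maps sending $0$ to $x$ has dimension at least $n+1$ at $\gamma_0$. Dividing a component of it by $\operatorname{Aut}(\PP^1,0)$, we get a space $M$ of dimension at least $n-1$. By minimality of the area, the maps are birational onto their images and $M$ is compact. It is finite over a subvariety of the cycle space, and so it lies in Fujiki's class $\mathcal C$ \cite{Fuj82}. Let $\ev\colon U\to X$ be the evaluation map of the universal $\PP^1$-bundle over $M$.

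We claim that $\ev^{-1}(y)$ is finite for $y\neq x$. If not, let $B$ be a K\"ahler resolution of a positive-dimensional component of it, and let $U_B\to B$ be the induced $\PP^1$-bundle. It has disjoint sections $\Sigma_0$ and $\Sigma_1$, contracted to $x$ and $y$. The class $a=\ev^*[\omega]$ vanishes on both. By Leray--Hirsch, $a=d[\Sigma_0]=d[\Sigma_1]$, where $d$ is the area of $\gamma_0$, and so $a^2=0$. As $U_B$ is K\"ahler, $\ev(U_B)$ is a single curve. This contradicts $\dim B>0$.

It follows that $\ev$ is onto, so every point is joined to $x$ by a rational curve. Then $X$ is Moishezon \cite{Cam81}, hence projective, and it is uniruled.
\end{proof}

Suppose that $c<0$ and that $X$ contains a rational curve. By (\ref{eq:rational}) and Lemma \ref{lem:Pn} we have $X\simeq\PP^n$, and (\ref{eq:rational}) applied to a line gives $c=-2/(n+1)$. We set this case aside. Then (\ref{eq:rational}) shows that
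\begin{equation}\label{eq:positive}
K_X\cdot C>0\qquad\text{for every rational curve }C\subset X .
\end{equation}
A compact K\"ahler manifold whose canonical bundle is not nef contains a rational curve with $K_X\cdot C<0$. This follows from \cite[Theorem 1.1]{Ou25} and \cite[Theorem 1.3]{CH20}, and is Mori's theorem in the projective case. Thus $K_X$ is nef, and we can apply the following result.

\begin{theorem}[\cite{OAI26a}]
Let $X$ be a connected compact K\"ahler manifold with $K_X$ nef. Then $c_1(K_X)$ is the first Chern class of a semi-ample $\mathbb Q$-line bundle.
\end{theorem}

This is the case of the main theorem of \cite{OAI26a} with no boundary and no nef part. For projective $X$ it also follows from the abundance theorem \cite{OAI26b}.

We obtain a surjective map $f\colon X\to Y$, with connected fibres, onto a normal projective variety. We also obtain a positive multiple $\omega_Y$ of a Fubini--Study form on $Y$ such that
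$$
\eta=f^*\omega_Y\in2\pi c_1(K_X).
$$
Fix this $\eta$ and the corresponding metric $\sigma$ of Lemma \ref{lem:conformal}, and put $m=n-\dim Y$. Let $Y^\circ\subset Y$ be a dense Zariski open set of smooth points over which $f$ is a submersion. Put $X^\circ=f^{-1}(Y^\circ)$ and $E^\circ=\ker df\subset T_{X^\circ}$.

A compact flat K\"ahler manifold has the form $F=\CC^m/\Gamma$ with $\Gamma\subset U(m)\ltimes\CC^m$. By Bieberbach's theorem the translations in $\Gamma$ form a normal lattice $\Lambda$ of finite index. It determines a lattice in each tangent space of $F$, which we call the \emph{translation lattice}.

\begin{proposition}\label{prop:key}
Assume $m>0$. Then $\M_c$ vanishes on $E^\circ$, and $E^\circ$ has a Hermitian metric $\omega_0$ with the following properties. Its Chern connection is flat, it restricts to a flat K\"ahler metric on each fibre, and the translation lattices are parallel. Moreover there is a constant $A$ such that
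\begin{equation}\label{eq:key}
A^{-1}\,\omega(\xi)\le\omega_0(\xi)\le A\,\omega(\xi)\qquad\text{for all }\xi\in E^\circ .
\end{equation}
\end{proposition}

We call (\ref{eq:key}) the \emph{key inequality}. Its point is that $A$ stays bounded as we approach the singular fibres. We prove Proposition \ref{prop:key} in the next section, and derive its consequences here.

\begin{lemma}\label{lem:action}
Assume $m>0$. Then $E^\circ$ extends to a holomorphic subbundle of $T_X$. On a finite \'etale cover $X'$ of $X$, this subbundle is the tangent bundle to the orbits of a free holomorphic action of an $m$-dimensional compact complex torus.
\end{lemma}

\begin{proof}
The monodromy group of $E^\circ$ is unitary and preserves a lattice, so it is finite. We first show that the monodromy representation factors through $\pi_1(X)$. Consider a point where $X\setminus X^\circ$ is a smooth hypersurface $\{z_1=0\}$. Let $s$ be a multivalued parallel unit section which is multiplied by $e^{2\pi ia}$, with $0\le a<1$, along a small loop around it. Then $z_1^{-a}s$ is a single-valued holomorphic vector field on $\{z_1\ne0\}$. By (\ref{eq:key}) its length is comparable to $|z_1|^{-a}$. Since $a<1$ it has no pole, so it is bounded, and therefore $a=0$. Such loops normally generate the kernel of $\pi_1(X^\circ)\to\pi_1(X)$, which proves the claim.

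Let $X_1\to X$ be the finite \'etale cover defined by the kernel of the monodromy. Over $X^\circ$ it carries a parallel unitary frame $V_1,\dots,V_m$ of $E^\circ$. By the lower bound for $\omega_0$ in (\ref{eq:key}), these vector fields are bounded, and so extend holomorphically to $X_1$. By the upper bound, they remain linearly independent at every point. Their span descends to $X$ and extends $E^\circ$.

The fields $V_j$ commute, and the frame identifies all the translation lattices with one lattice $\Lambda\subset\CC^m$. Over $X^\circ$, an orbit is the cover of a fibre defined by the kernel of its linear holonomy, that is, $\CC^m/\Lambda$. By density, the torus $T=\CC^m/\Lambda$ acts on all of $X_1$, with finite stabilizers.

Average a K\"ahler form of $X_1$ over $T$, and let $\alpha_j$ be the $(1,0)$-form dual to $V_j$ for the resulting metric. By invariance and Cartan's formula $\alpha_j$ is closed, hence holomorphic. The matrix $(\alpha_j(V_k))$ is invertible. So the action induces a homomorphism from $T$ to the Albanese torus $W/H$ of $X_1$ which embeds $\CC^m$ in the vector space $W$. Write $H=(H\cap\CC^m)\oplus H_2$ and put $H'=\Lambda\oplus H_2$, a subgroup of finite index in $H$. Then $T$ acts freely on $W/H'$ by translations. Hence it acts freely on any connected component $X'$ of $X_1\times_{W/H}W/H'$.
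\end{proof}

Let $p\colon X'\to Y'=X'/T$ be the resulting principal bundle. If $m=0$, put $X'=Y'=X$.

\begin{lemma}\label{lem:ample}
The manifold $Y'$ is projective and $K_{Y'}$ is ample.
\end{lemma}

\begin{proof}
Choose a $T$-invariant K\"ahler form $\omega'$ on $X'$ and define $\alpha_j$ as above. The functions $\alpha_j(V_k)$ are holomorphic, hence constant, so after a linear change we may assume that the $V_j$ are orthonormal. The closed forms $\alpha_j$ define a flat holomorphic connection on $p$, and $\omega'-i\sum_j\alpha_j\wedge\bar\alpha_j$ descends to a K\"ahler form on $Y'$.

The map $f$ induces a surjective, generically finite map $\pi\colon Y'\to Y$. Thus $Y'$ is Moishezon and K\"ahler, hence projective. We have $K_{X'}=p^*K_{Y'}$. Moreover $p^*$ is injective on $H^2(Y',\RR)$, as one sees by integrating against $\omega'^m$ along the fibres. Therefore $2\pi c_1(K_{Y'})=[\pi^*\omega_Y]$, and $K_{Y'}$ is nef and big.

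Suppose that it is not ample. We argue as in \cite[Lemma 2.1]{DT19}. By the base point free theorem, a multiple of $K_{Y'}$ defines a birational morphism, and this morphism contracts some curve. Write $K_{Y'}\sim_{\mathbb Q}L+D$ with $L$ ample and $D$ effective. For small $\varepsilon>0$ the pair $(Y',\varepsilon D)$ is klt, and $K_{Y'}+\varepsilon D$ is negative on the contracted curves. The relative cone theorem \cite[Theorem 3.25]{KM98} gives a contracted rational curve, which has degree zero against $K_{Y'}$. Since $\PP^1$ is simply connected, this curve lifts horizontally to $X'$. Its image in $X$ contradicts (\ref{eq:positive}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The two lemmas prove (i)$\Rightarrow$(iii). They also show that $K_{X'}$ is semi-ample and that $\kappa(X)=n-m$. Taking norms of sections, we see that $K_X$ is semi-ample too. By continuity, $\M_c$ vanishes on the extension of $E^\circ$. So if $\M_c$ is quasi-negative, then $m=0$ and $K_X$ is ample.

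The implication (ii)$\Rightarrow$(i) is clear. Assume (iii), and let $p\colon X'\to Y'$ be the bundle, with group $\CC^m/\Lambda$. The action of $\CC^m$ lifts to any connected finite \'etale cover of $X'$. There $\Lambda$ acts by deck transformations, so all points have the same stabilizer. Hence the cover is again a principal torus bundle, over a finite \'etale cover of $Y'$. We may thus assume that $X'\to X$ is Galois, with group $G$.

The fibres of $p$ are those of a pluricanonical map. So $G$ acts on $Y'$, and it preserves the K\"ahler--Einstein metric $\omega_{KE}$ with $\Ric(\omega_{KE})=-\omega_{KE}$. As in the proof of Lemma \ref{lem:action}, restriction to the vertical vector fields maps $H^0(X',\Omega^1)$ onto $(\CC^m)^*$. Choose a $G$-invariant complement of the kernel, and a basis $\beta_1,\dots,\beta_m$ of it which is unitary for a $G$-invariant Hermitian product. Then
$$
\widehat\omega=p^*\omega_{KE}+i\sum_j\beta_j\wedge\bar\beta_j
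$$
descends to a K\"ahler metric on $X$. Since the $\beta_j$ are closed, it is locally the product of $\omega_{KE}$ and a flat metric. In particular $\Ric(\widehat\omega)=-p^*\omega_{KE}\le0$. Let $c_0\ge0$ be an upper bound for the holomorphic sectional curvature of $\omega_{KE}$. For a unit vector $\xi$, put $b=\omega_{KE}(p_*\xi)\in[0,1]$. Then $\M_c(\xi)\le c_0b^2-cb\le0$ whenever $c\ge c_0$. This proves (ii).
\end{proof}

For negative $c$, the torus and the base cannot both be non-trivial.

\begin{lemma}\label{lem:dichotomy}
If $c<0$, then $m=0$ or $m=n$.
\end{lemma}

\begin{proof}
Suppose $m>0$, and pull $\sigma$ and $\eta$ back to $X'$. Thus $\eta=p^*\eta'$ with $\eta'=\pi^*\omega_Y\ge0$. Let $\psi$ be a local potential of $\eta'$. By (\ref{eq:subharmonic}), the function $\sigma(\gamma')\,e^{c\psi\circ p\circ\gamma}$ has subharmonic logarithm for every local holomorphic curve $\gamma$. The same holds for all translates of $\sigma$ under $T$. Functions with subharmonic logarithm are stable under averaging, so it holds for the $T$-average $\bar\sigma$ of $\sigma$.

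Fix $V\in\CC^m\setminus\{0\}$ and put $\rho=\bar\sigma(V)$, a smooth positive function on $Y'$. Take a small holomorphic disc in $Y'$ with coordinate $z$, and trivialize $p$ over it. For $\delta>0$ consider the curve $\gamma(t)=(\delta t,tV)$. Since $\bar\sigma$ is invariant,
$$
\bar\sigma(\gamma')=\rho(z)+\delta\,b_1(z)+\delta^2b_2(z),\qquad z=\delta t,
$$
with smooth functions $b_1,b_2$ independent of $\delta$. Hence $\log(\rho+\delta b_1+\delta^2b_2)+c\psi$ is subharmonic in $z$. Letting $\delta\to0$, we obtain
$$
i\partial\bar\partial\log\rho\ge-c\,\eta'\ge0\qquad\text{on }Y' .
$$
So $\rho$ is constant and $\eta'=0$. Therefore $Y$ is a point.
\end{proof}

This proves Theorem \ref{thm:negative}(a). It also reduces the direct implication in Theorem \ref{thm:negative}(b) to the case where $K_X$ is ample, which we treat after Lemma \ref{lem:schwarz}.

\section{Proof of the key inequality}

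We begin with an integrated Schwarz lemma. The identity behind it comes from \cite[Lemma 3.2]{QT26}; see also \cite[\S3]{Wan26}. We give the proof because we need the equality case.

\begin{lemma}\label{lem:schwarz}
Let $(Z,h)$ be a connected compact K\"ahler manifold of dimension $d$ with $\Ric(h)=\mu h$. Let $\sigma$ be a Hermitian metric on $Z$ such that $R_\sigma(\xi)\le\lambda\,h(\xi)\,\sigma(\xi)$ for all $\xi$ and some constant $\lambda$. Then $\lambda\ge2\mu/(d+1)$. If equality holds, then $h$ has constant holomorphic sectional curvature $\lambda$.
\end{lemma}

\begin{proof}
Let $\nabla$ be the Levi-Civita connection of $h$, and put
$$
S_{ik\bar l}=\tfrac12\bigl(\nabla_i\sigma_{k\bar l}+\nabla_k\sigma_{i\bar l}\bigr).
$$
Computing in normal coordinates for $h$, we find
$$
\nabla_{\bar j}\nabla_i\sigma_{k\bar l}
=-R^\sigma_{i\bar jk\bar l}+\sigma^{p\bar q}\,\nabla_i\sigma_{k\bar q}\,\nabla_{\bar j}\sigma_{p\bar l}
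+R^{h}_{i\bar jk}{}^{p}\,\sigma_{p\bar l}.
$$
Contracting with $\xi^i\bar\xi^j\xi^k\bar\xi^l$ gives
\begin{equation}\label{eq:chernlu}
(\nabla_{\bar\xi}S)(\xi,\xi,\bar\xi)
=-R_\sigma(\xi)+\bigl|S(\xi,\xi,\cdot)\bigr|_\sigma^2+\sigma\bigl(R^h(\xi,\bar\xi)\xi,\xi\bigr).
\end{equation}
We average this over the $h$-unit sphere. In an $h$-unitary frame, the mean of $\xi^i\bar\xi^j\xi^k\bar\xi^l$ is $(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj})/(d(d+1))$. Since $S$ is symmetric in $i$ and $k$, the mean of the left-hand side is a multiple of $\sum_{i,k}\nabla_{\bar i}S_{ik\bar k}$, which is a divergence. Put $\tau=\tr_h\sigma$. By the K\"ahler symmetries of $R^h$, the mean of the last term is $2\mu\tau/(d(d+1))$. The mean of $h(\xi)\sigma(\xi)$ is $\tau/d$.

Let $D(\xi)=\lambda h(\xi)\sigma(\xi)-R_\sigma(\xi)\ge0$, and denote spherical means by angle brackets. Integrating over $Z$, we get
$$
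\int_Z\Bigl\langle\bigl|S(\xi,\xi,\cdot)\bigr|_\sigma^2+D(\xi)\Bigr\rangle\,h^d
=\frac1d\Bigl(\lambda-\frac{2\mu}{d+1}\Bigr)\int_Z\tau\,h^d .
$$
This proves the inequality.

If equality holds, then $S=0$ and $D=0$. So (\ref{eq:chernlu}) becomes
$$
\sigma\bigl(R^h(\xi,\bar\xi)\xi,\xi\bigr)=\lambda\,h(\xi)\,\sigma(\xi).
$$
Choose an $h$-unitary frame in which $\sigma$ is diagonal, with eigenvalues $s_l>0$. Put
$$
R^0_{i\bar jk\bar l}=R^h_{i\bar jk\bar l}-\tfrac\lambda2(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj}).
$$
Then $\sum s_l\,R^0_{i\bar jk\bar l}\,\xi^i\bar\xi^j\xi^k\bar\xi^l=0$ for all $\xi$. The tensor $R^0$ is symmetric in $(i,k)$ and in $(j,l)$. Comparing coefficients, we obtain $(s_j+s_l)R^0_{i\bar jk\bar l}=0$. Hence $R^0=0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:negative}]
Let $c=-2/(n+1)$ and suppose that $K_X$ is ample. Let $h$ be the K\"ahler metric with $\Ric(h)=-h$, and apply Lemma \ref{lem:conformal} to the form $h\in2\pi c_1(K_X)$. We obtain a metric to which Lemma \ref{lem:schwarz} applies with $\mu=-1$ and $\lambda=-2/(n+1)$. This is the equality case, so $X$ is a ball quotient. Conversely, every K\"ahler metric of constant holomorphic sectional curvature has $\HSC=\frac2{n+1}\Ric$ on unit vectors.
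\end{proof}

We return to the fibration $f$, with $m>0$, and to the metric $\sigma$ attached to $\eta=f^*\omega_Y$. By (\ref{eq:sigma}) we have $R_\sigma\le0$ on $E^\circ$. From now on $\sigma(\cdot,\cdot)$ denotes the Hermitian product, linear in the first variable.

\begin{lemma}\label{lem:fibre}
Every fibre $F$ of $f$ over $Y^\circ$ admits a flat K\"ahler metric. Let $T_0=\CC^m/\Lambda\to F$ be the cover defined by its translation lattice. Then the pull-back of $\sigma$ to $T_0$ is translation invariant. Moreover, every constant vector field $V$ on $T_0$ satisfies
$$
\nabla^\sigma_VV=0\qquad\text{and}\qquad R_\sigma(V)=0,
$$
the connection and the curvature being those of $(X,\sigma)$.
\end{lemma}

\begin{proof}
Since $K_F=K_X|_F$ and $\eta|_F=0$, Yau's theorem gives a Ricci-flat K\"ahler metric $h$ on $F$. Holomorphic sectional curvature does not increase on passing to a submanifold, so $R_{\sigma|_F}\le0$. By Lemma \ref{lem:schwarz} with $\lambda=\mu=0$, the metric $h$ is flat.

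Let $V\in\CC^m$ and $w\in T_0$, and let $\gamma\colon\CC\to X$ be the image of the line $t\mapsto w+tV$. By (\ref{eq:curve}), the function $\sigma(\gamma')$ is subharmonic on $\CC$. It is bounded, hence constant. By (\ref{eq:curve}) again, $\nabla^\sigma_t\gamma'=0$ and $R_\sigma(\gamma')=0$. For a dense set of vectors $V$ the line is dense in $T_0$, so that $\sigma(V)$ is constant on $T_0$. By continuity this is true for every $V$.
\end{proof}

In view of (\ref{eq:sigma}), this already shows that $\M_c$ vanishes on $E^\circ$.

We now define $\omega_0$, one fibre at a time, as the average over all translations of the pull-back of $\omega$ to $T_0$. It is the constant form in the class of this pull-back, and it descends to a flat K\"ahler metric on $F$. Choose $A_1$ such that $A_1^{-1}\omega\le\sigma\le A_1\omega$ on the compact manifold $X$. Since $\sigma$ is translation invariant on $T_0$, averaging these inequalities gives
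$$
A_1^{-1}\omega_0\le\sigma\le A_1\omega_0\qquad\text{on }E^\circ .
$$
Thus (\ref{eq:key}) holds with $A=A_1^2$.

It remains to prove that $\omega_0$ is a flat metric on the whole bundle $E^\circ$, and not only along the fibres. Let $U\subset Y^\circ$ be a small ball. Then $f^{-1}(U)$ has the same fundamental group $\Gamma$ as each of its fibres. The subgroup $\Lambda$ is the unique maximal normal abelian subgroup of finite index in $\Gamma$, so it does not depend on the fibre. The corresponding finite \'etale cover of $f^{-1}(U)$ is therefore a family of tori $\mathcal T\to U$, with fibres $T_y$.

\begin{lemma}\label{lem:KS}
The Kodaira--Spencer map of $\mathcal T\to U$ vanishes at every point.
\end{lemma}

\begin{proof}
Fix $y\in U$ and a tangent vector $e$ to $U$ at $y$. Let $\widetilde e$ be the lift of $e$ along $T_y$ which is $\sigma$-orthogonal to the fibre. Then $\bar\partial\widetilde e$ is a $(0,1)$-form with values in the tangent bundle of $T_y$, and it represents the Kodaira--Spencer class of $e$. The constant representative of this class is the antilinear map
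$$
K\colon\CC^m\to\CC^m,\qquad KV=\text{the mean of }\bar\partial_{\bar V}\widetilde e\text{ over }T_y .
$$

Let $V$ be a constant vector field. Differentiating $\sigma(\widetilde e,V)=0$ in the direction $\bar V$ and using Lemma \ref{lem:fibre}, we find
$$
\sigma(\bar\partial_{\bar V}\widetilde e,V)=-\sigma(\widetilde e,\nabla^\sigma_VV)=0 .
$$
Since $\sigma$ is translation invariant on $T_y$, taking means gives $\sigma(KV,V)=0$ for all $V$. So the real endomorphism $K$ is skew-adjoint for the Euclidean product $\operatorname{Re}\sigma$, and its eigenvalues are purely imaginary.

On the other hand, the class of $\omega$ remains of type $(1,1)$ on all fibres. Hence its contraction with the Kodaira--Spencer class vanishes in $H^{0,2}(T_y)$. In terms of constant representatives, this says that
$$
\omega_0(KV,V')=\omega_0(KV',V)\qquad\text{for all }V,V'\in\CC^m .
$$
So $K$ is self-adjoint for the Euclidean product $\operatorname{Re}\omega_0$. It is therefore diagonalizable with real eigenvalues. We conclude that $K=0$.
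\end{proof}

By Lemma \ref{lem:KS} the period map is constant. In other words, the complex structure on $\Lambda\otimes\RR=H_1(T_y,\RR)$ does not depend on $y$. In any family of tori the lattice vectors give holomorphic vertical vector fields. Hence a complex basis of $\Lambda\otimes\RR$ gives a holomorphic frame of the vertical tangent bundle of $\mathcal T$, in which the lattice is constant. The matrix of $\omega_0$ in this frame is determined by the class of $\omega$ in $H^2(T_y,\RR)$, so it is constant as well. Thus $\omega_0$ is a smooth flat metric on $E^\circ$, and the translation lattices are parallel. This completes the proof of Proposition \ref{prop:key}.

\begin{remark}\label{rem:warp}
For $c>0$ the given metric need not be locally a product. Let $(B,\omega_B)$ be a compact curve with $\Ric(\omega_B)=-\omega_B$. On the product of $B$ with an elliptic curve, consider $g=\omega_B+e^{u}\,i\,dw\wedge d\bar w$, where $u$ is a smooth function on $B$. Let $a$ and $b$ be the squared lengths of the two components of a unit vector, and write $i\partial\bar\partial u=(\Delta u)\,\omega_B$. Then
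$$
\M_c=-a^2-(\Delta u)\,ab-c\,(1+\Delta u)\,a .
$$
This is non-positive as soon as $|\Delta u|\le c/(1+c)$.
\end{remark}

\begin{remark}\label{rem:inoue}
The assumption that $X$ is K\"ahler cannot be removed from Theorem \ref{thm:main}. An Inoue surface of type $S_M$ is a quotient of $\{\operatorname{Im}z>0\}\times\CC$ and has Kodaira dimension $-\infty$. It carries the Tricerri metric
$$
g=y^{-2}\,i\,dz\wedge d\bar z+y\,i\,dw\wedge d\bar w,\qquad y=\operatorname{Im}z .
$$
With $a$ and $b$ as above, one finds $\HSC=-a^2/2+ab/4$ and $\Ric=-a/4$ on unit vectors. Hence $\M_1=-3a^2/4\le0$.
\end{remark}

\begin{thebibliography}{QWWZ26}

\bibitem[Cam81]{Cam81}
F.~Campana, \emph{Cor\'eduction alg\'ebrique d'un espace analytique faiblement k\"ahl\'erien compact}, Invent. Math. \textbf{63} (1981), 187--223.

\bibitem[CH20]{CH20}
J.~Cao and A.~H\"oring, \emph{Rational curves on compact K\"ahler manifolds}, J. Differential Geom. \textbf{114} (2020), 1--39.

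\bibitem[CLT22]{CLT22}
J.~Chu, M.-C. Lee, and L.-F. Tam, \emph{K\"ahler manifolds and mixed curvature}, Trans. Amer. Math. Soc. \textbf{375} (2022); arXiv:2009.06297.

\bibitem[CMSB02]{CMSB02}
K.~Cho, Y.~Miyaoka, and N.~I. Shepherd-Barron, \emph{Characterizations of projective space and applications to complex symplectic manifolds}, Adv. Stud. Pure Math. \textbf{35} (2002), 1--88.

\bibitem[DT19]{DT19}
S.~Diverio and S.~Trapani, \emph{Quasi-negative holomorphic sectional curvature and positivity of the canonical bundle}, J. Differential Geom. \textbf{111} (2019), 303--314.

\bibitem[Fuj82]{Fuj82}
A.~Fujiki, \emph{On the Douady space of a compact complex space in the category $\mathcal C$}, Nagoya Math. J. \textbf{85} (1982), 189--211.

\bibitem[HLWZ18]{HLWZ18}
G.~Heier, S.~S.~Y. Lu, B.~Wong, and F.~Zheng, \emph{Reduction of manifolds with semi-negative holomorphic sectional curvature}, Math. Ann. \textbf{372} (2018), 951--962.

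\bibitem[H\"or13]{Hor13}
A.~H\"oring, \emph{Manifolds with nef cotangent bundle}, Asian J. Math. \textbf{17} (2013), 561--568.

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math., vol. 134, Cambridge Univ. Press, 1998.

\bibitem[Ni21]{Ni21}
L.~Ni, \emph{Liouville theorems and a Schwarz lemma for holomorphic mappings between K\"ahler manifolds}, Comm. Pure Appl. Math. \textbf{74} (2021), 1100--1126.

\bibitem[OAI26a]{OAI26a}
OpenAI, \emph{Numerical semiampleness of nef adjoint classes on compact K\"ahler manifolds}, preprint, October 2026, github.com/openai/math.

\bibitem[OAI26b]{OAI26b}
OpenAI, \emph{Log abundance in characteristic zero}, preprint, September 2026, github.com/openai/math.

\bibitem[Ou25]{Ou25}
W.~Ou, \emph{A characterization of uniruled compact K\"ahler manifolds}, arXiv:2501.18088.

\bibitem[QT26]{QT26}
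X.~Qin and Y.~Tian, \emph{Chern holomorphic sectional curvature: canonical ampleness, rigidity, and flatness counterexamples}, arXiv:2609.25762.

\bibitem[QWWZ26]{QWWZ26}
C.~Qing, W.~Wang, X.~Wang, and X.~Zhou, \emph{Compact K\"ahler manifolds with semi-negative holomorphic sectional curvature}, arXiv:2612.42717.

\bibitem[Tan26]{Tan26}
K.~Tang, \emph{Hermitian manifolds with nonpositive holomorphic sectional curvature}, arXiv:2607.23246.

\bibitem[TY17]{TY17}
V.~Tosatti and X.~Yang, \emph{An extension of a theorem of Wu--Yau}, J. Differential Geom. \textbf{107} (2017), 573--579.

\bibitem[Wan26]{Wan26}
X.~Wan, \emph{Positivity of the canonical bundle and Hermitian metrics with quasi-negative holomorphic sectional curvature}, arXiv:2610.08111.

\bibitem[WY16]{WY16}
D.~Wu and S.-T. Yau, \emph{Negative holomorphic curvature and positive canonical bundle}, Invent. Math. \textbf{204} (2016), 595--604.

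\bibitem[ZhS25]{ZhS25}
S.~Zhang, \emph{Remark on semi-positive holomorphic sectional curvature and quasi-negative $k$-Ricci curvature}, arXiv:2508.17237.

\bibitem[ZhY26]{ZhY26}
Y.~Zhang, \emph{Compact K\"ahler manifolds with nonpositive holomorphic sectional curvature}, arXiv:2612.42748.

\end{thebibliography}

\end{document}
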